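\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,xspace}
\usepackage[all]{xy}

\title{Mapping cylinders and the model structure for Gray-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Gray}{\textnormal{\bf Gray}\xspace}
\newcommand{\graycat}{\textnormal{\bf Gray-Cat}\xspace}
\newcommand{\V}{\ensuremath{\mathcal V}\xspace}
\newcommand{\VCat}{\ensuremath{\mathcal V}\textnormal{\bf -Cat}\xspace}
\newcommand{\ho}{\textnormal{ho}}
\newcommand{\op}{\textnormal{op}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\ox}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
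\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\proof}{\noindent{\sc Proof:}\ }
\def\endproof{~\hfill$\Box$\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Lack's theorem that \graycat is a combinatorial
model category whose weak equivalences are the triequivalences. It rests on
a single construction, which uses mapping cylinders of representable
presheaves to factorize a \Gray-functor as a weak equivalence followed by a
fibration. There is no need for adjoint biequivalences or pasting
calculations, or to compute pushouts of \Gray-categories. The argument applies
to enrichment in any combinatorial monoidal model category whose unit is
cofibrant and whose objects are all fibrant.
\end{abstract}

Every tricategory is triequivalent to a \Gray-category \cite{GPS}, so much of
3-dimensional category theory can be carried out with enriched categories and
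strict functors. The weak notions are then recovered from a model structure
on the category \graycat, constructed by Lack \cite[Theorem~2.2]{Lack-Gray},
whose weak equivalences are the triequivalences. The purpose of this paper is
to give a simpler proof that this model structure exists.

The proof in \cite{Lack-Gray} has three substantial steps. First, each
biequivalence in a \Gray-category is extended to an adjoint biequivalence, by
a pasting calculation. Next, adjoint biequivalences are lifted along
fibrations, one piece of structure at a time; this provides generating trivial
cofibrations. Finally, these are shown to generate only weak equivalences,
using a path object whose cells are listed explicitly. The composition in this
path object, and the \Gray-category axioms, are left to the reader. Detailed
treatments of path spaces of this kind can be found in the work of Gohla
\cite{Gohla} and of Bourke and Lobbia \cite{BL}.

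A second route goes through the general existence theorems for enriched
categories due to Berger and Moerdijk \cite{BM} and to Muro \cite{Muro}. These
avoid 3-dimensional diagrams, but depend on a delicate analysis of pushouts of
enriched categories, which in \cite{BM} takes the form of the Interval
Cofibrancy Theorem.

We shall need none of this. The difficulty with a path object is that its
morphisms are squares commuting up to equivalence, and these have to be
composed in a strictly associative way. Among presheaves, however, a morphism
$f:b\to c$ can be replaced by the cospan $b\to M_f\leftarrow c$ given by its
mapping cylinder, and it then suffices to use \emph{strictly} commuting maps
of cospans. These form a \Gray-category for formal reasons. We obtain in this
way a factorization of any \Gray-functor as a weak equivalence followed by a
fibration. Together with the stability of fibrations under pullback, this gives
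the model category axioms in a few lines. Generating trivial cofibrations are
found only afterwards, by one more use of the same factorization.

The idea of making path objects out of spans or cospans is not new. The closest
precedent known to me is due to Lurie \cite[Section~A.3.4]{HTT}, who uses spans
to build a path object for the fibrant-cofibrant objects of an enriched model
category, with the model structure on enriched categories already in hand.
Szumi{\l}o \cite{Szumilo} uses cospans in a similar way for cofibration
categories. Here the idea is combined with the Yoneda embedding so as to
\emph{construct} the model structure; no model structure on presheaves is
required. The formal arguments of Section~\ref{sect:proof} are in the tradition
of Brown's categories of fibrant objects \cite{Brown} (see also \cite{Isaev}),
and the fact that a single interval detects the fibrations when all objects are
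fibrant appears in \cite{BM}.

Section~\ref{sect:background} collects the standard facts that we use.
Section~\ref{sect:main} states the theorem and deals with its easy parts.
The work is done in Section~\ref{sect:fibrations}, and the proof is completed in
Section~\ref{sect:proof}. Section~\ref{sect:general} treats other bases of
enrichment. We use no result of \cite{Lack-Gray}, and we do not revisit its
further results on adjoint biequivalences, \Gray-groupoids, or cofibrant objects.

\section{Background}
\label{sect:background}

\subsection{2-categories}

Let \Gray be the category of small 2-categories and 2-functors, with the
symmetric monoidal closed structure given by the Gray tensor product
\cite{Gray,GPS}. We write $[X,Y]$ for the internal hom; the unit is the terminal
2-category $1$. By \cite{Lack-2cat}, as corrected in \cite{Lack-bicat}, \Gray is
a cofibrantly generated monoidal model category whose weak equivalences are the
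biequivalences, in which every object is fibrant and $1$ is cofibrant.

Factorize the codiagonal $1+1\to 1$ as a cofibration $(d_0,d_1):1+1\to I$
followed by a weak equivalence; one may take $I$ to be the free-living adjoint
equivalence. Then $d_0$ and $d_1$ are trivial cofibrations. For a 2-category
$X$, put $\pi X=\ho\Gray(1,X)$. This is the set of objects of $X$ modulo the
relation $x\simeq y$, which holds when some 2-functor $I\to X$ has endpoints $x$
and $y$; that is, when $x$ and $y$ are equivalent in $X$. Clearly $\pi$ sends
weak equivalences to bijections. We shall use the following three facts.

\begin{enumerate}[(A)]
\item For every 2-category $Z$, the map $(d_0^*,d_1^*):[I,Z]\to Z\times Z$ is a
fibration, and $d_0^*$ and $d_1^*$ are trivial fibrations. Thus $[I,Z]$ is a
path object for $Z$. This is an instance of the pushout product axiom.
\item If $p:X\to Y$ is a fibration and $y\simeq px$, then $y=px'$ for some
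$x'\simeq x$. This follows from the lifting property of $p$ against $d_1$.
\item (The gluing lemma.) Suppose given a morphism from a cospan
$X\to Z\leftarrow Y$ to a cospan $X'\to Z'\leftarrow Y'$ whose three components
are weak equivalences. If $Y\to Z$ and $Y'\to Z'$ are fibrations, then
$X\times_ZY\to X'\times_{Z'}Y'$ is a weak equivalence. This holds for fibrant
objects in any model category, by the dual of \cite[Lemma~5.2.6]{Hovey}.
\end{enumerate}

\subsection{\Gray-categories}

The category \graycat of small \Gray-categories and \Gray-functors is locally
presentable, since \Gray is so \cite{KL}. We write $\one$ for the
\Gray-category with a single object $*$ and with hom $1$; it is terminal. A
\Gray-functor $F:\bA\to\bB$ has a property \emph{locally} if all the 2-functors
$\bA(a,a')\to\bB(Fa,Fa')$ have it.

A \Gray-category $\bK$, possibly large, gives rise to a category $\pi_*\bK$ with
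the same objects and with hom-sets $\pi\bK(x,y)$. A 1-cell $u:x\to y$ of $\bK$
is a \emph{biequivalence} if its class $[u]$ is invertible in $\pi_*\bK$. From
now on we keep this word for 1-cells, and speak of weak equivalences of
2-categories. We write $u_*:\bK(z,x)\to\bK(z,y)$ and $u^*:\bK(y,z)\to\bK(x,z)$
for the 2-functors given by composition with $u$.

\begin{lemma}\label{lemma:yoneda}
For a 1-cell $u:x\to y$ in $\bK$, the following are equivalent:
\begin{enumerate}[(i)]
\item $u$ is a biequivalence;
\item $u_*:\bK(z,x)\to\bK(z,y)$ is a weak equivalence for all $z$;
\item $u^*:\bK(y,z)\to\bK(x,z)$ is a weak equivalence for all $z$.
\end{enumerate}
\end{lemma}

\proof
A 2-functor $I\to\bK(x,y)$ with endpoints $u$ and $v$ induces a right homotopy
$\bK(z,x)\to[I,\bK(z,y)]$ between $u_*$ and $v_*$. So $\bK(z,-)$ descends to a
functor $\pi_*\bK\to\ho\Gray$. Since the maps inverted in $\ho\Gray$ are exactly
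the weak equivalences, (i) implies (ii). For the converse, apply $\pi$ and then
the ordinary Yoneda lemma in $\pi_*\bK$. The case of (iii) is dual.
\endproof

\subsection{Presheaves}
\label{sect:presheaves}

For a small \Gray-category $\bB$, the enriched Yoneda embedding exhibits $\bB$
as a full subcategory of the presheaf \Gray-category $\bK=[\bB^{\op},\Gray]$. We
shall write $b$ for the presheaf represented by an object $b$. Colimits in
$\bK$ exist and are formed pointwise \cite[Chapters~2 and~3]{Kelly}. In
particular $\bK$ has pushouts, and each $\bK(-,Y)$ sends them to pullbacks of
2-categories. It also has tensors $I\cdot X=I\ox X(-)$, satisfying
$$\bK(I\cdot X,Y)\cong[I,\bK(X,Y)].$$
The assignment $X\mapsto I\cdot X$ is a \Gray-functor, and the two maps
$d_0,d_1:X\to I\cdot X$ are \Gray-natural in $X$.

\section{The model structure on \graycat}
\label{sect:main}

The three classes of maps are those of \cite{Lack-Gray}. A \Gray-functor
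$F:\bA\to\bB$ is
\begin{itemize}
\item a \emph{weak equivalence} if it is locally a weak equivalence and $\pi_*F$
is essentially surjective, that is, if it is a triequivalence;
\item a \emph{fibration} if it is locally a fibration and $\pi_*F$ is an
isofibration, meaning that each isomorphism $b\to Fa$ in $\pi_*\bB$ is the image
of an isomorphism $a'\to a$ in $\pi_*\bA$;
\item a \emph{cofibration} if it has the left lifting property with respect to
the \emph{trivial fibrations}, which are the maps in both the previous classes.
\end{itemize}

\begin{theorem}[Lack]\label{thm:main}
With these weak equivalences, fibrations, and cofibrations, \graycat is a
combinatorial model category.
\end{theorem}

The rest of this section contains the routine parts of the proof, which are
much as in \cite[Section~2]{Lack-Gray}. If $F$ is locally a weak equivalence
then $\pi_*F$ is fully faithful. So the weak equivalences are the local weak
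equivalences $F$ for which $\pi_*F$ is an equivalence of categories. It follows
that they are closed under composition and retracts. The same is clearly true of
the fibrations and the cofibrations, and every map $\bA\to\one$ is a fibration.

\begin{proposition}
The weak equivalences have the 2-out-of-3 property.
\end{proposition}

\proof
Equivalences of categories and weak equivalences in \Gray both have this
property. So the only thing to check is that if $F:\bA\to\bB$ and $GF$ are weak
equivalences, then $G:\bB\to\bC$ is locally a weak equivalence. It is a weak
equivalence on each hom of the form $\bB(Fa,Fa')$. Given any $b$ and $b'$,
choose biequivalences $u:b\to Fa$ and $v:Fa'\to b'$. The horizontal maps in the
commutative square
$$\xymatrix@C4pc{
\bB(Fa,Fa') \ar[r]^-{u^*v_*} \ar[d]_G & \bB(b,b') \ar[d]^G \\
\bC(GFa,GFa') \ar[r]_-{(Gu)^*(Gv)_*} & \bC(Gb,Gb') }$$
are weak equivalences by Lemma~\ref{lemma:yoneda}. Since the left vertical is a
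weak equivalence, so is the right.
\endproof

For a 2-category $X$, let $\two_X$ be the \Gray-category with objects $0$ and
$1$, whose hom from $0$ to $1$ is $X$, and which has no other non-identity
cells. For a 2-functor $s:X\to Y$, a \Gray-functor has the right lifting
property with respect to $\two_s:\two_X\to\two_Y$ just when it locally has the
right lifting property with respect to $s$.

\begin{proposition}\label{prop:trivial}
The trivial fibrations are the \Gray-functors which are surjective on objects
and locally trivial fibrations. Every \Gray-functor factorizes as a cofibration
followed by a trivial fibration.
\end{proposition}

\proof
A fully faithful functor is an essentially surjective isofibration if and only
if it is surjective on objects. Applied to $\pi_*F$, where $F$ is locally a
trivial fibration, this gives the first statement. Thus the trivial fibrations
are characterized by the right lifting property with respect to a set of maps,
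namely $\emptyset\to\one$ and the $\two_s$ for $s$ a generating cofibration of
\Gray. The small object argument gives the second statement.
\endproof

\section{Fibrations of \Gray-categories and mapping cylinders}
\label{sect:fibrations}

We need two facts about fibrations: that they are stable under pullback, and
that every map can be replaced by one.

\begin{proposition}\label{prop:pullback}
If $P:\bE\to\bC$ is a fibration and $G:\bB\to\bC$ is any \Gray-functor, then the
projection from the pullback $\bD=\bB\times_{\bC}\bE$ to $\bB$ is a fibration.
\end{proposition}

\proof
The objects and homs of $\bD$ are given by pullbacks, so the projection is
locally a fibration. Let $(b,e)$ be an object of $\bD$ and $u:b'\to b$ a
biequivalence. Since $\pi_*P$ is an isofibration, there is a biequivalence
$v:e'\to e$ with $Pe'=Gb'$ and $Pv\simeq Gu$. By (B) we may suppose that
$Pv=Gu$, so that $(u,v):(b',e')\to(b,e)$ is a 1-cell of $\bD$ lying over $u$.

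For any object $(x,y)$ of $\bD$, the 2-functor $(u,v)_*$ is obtained by taking
pullbacks of the rows in
$$\xymatrix{
\bB(x,b') \ar[r]^-G \ar[d]_{u_*} & \bC(Gx,Gb') \ar[d]^{(Gu)_*} &
\bE(y,e') \ar[l]_-P \ar[d]^{v_*} \\
\bB(x,b) \ar[r]_-G & \bC(Gx,Gb) & \bE(y,e). \ar[l]^-P }$$
The vertical maps are weak equivalences by Lemma~\ref{lemma:yoneda}, and the
maps labelled $P$ are fibrations. So $(u,v)_*$ is a weak equivalence by (C), and
$(u,v)$ is a biequivalence by Lemma~\ref{lemma:yoneda} once more.
\endproof

Now fix a small \Gray-category $\bB$, and put $\bK=[\bB^{\op},\Gray]$. For each
1-cell $f:b\to c$ of $\bB$, choose a pushout
$$\xymatrix{
b \ar[r]^f \ar[d]_{d_1} & c \ar[d]^{j_f} \\
I\cdot b \ar[r]_{k_f} & M_f }$$
in $\bK$, and let $i_f=k_fd_0:b\to M_f$. We call $M_f$ the \emph{mapping
cylinder} of $f$. If $f$ is an identity we choose $M_f=I\cdot b$ and $k_f=1$, so
that $i_f=d_0$ and $j_f=d_1$.

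\begin{lemma}\label{lemma:cylinder}
Let $f:b\to c$ be a 1-cell of $\bB$, and $X$ an object of $\bK$.
\begin{enumerate}[(i)]
\item $(i_f^*,j_f^*):\bK(M_f,X)\to\bK(b,X)\times\bK(c,X)$ is a fibration.
\item $j_f^*:\bK(M_f,X)\to\bK(c,X)$ is a trivial fibration.
\item If $f$ is a biequivalence then so is $i_f$.
\end{enumerate}
\end{lemma}

\proof
Write $Z=\bK(b,X)$. By the universal properties of the pushout and the tensor,
$j_f^*$ is the pullback of $d_1^*:[I,Z]\to Z$ along $f^*:\bK(c,X)\to Z$. Hence
$(i_f^*,j_f^*)$ is the pullback of $(d_0^*,d_1^*):[I,Z]\to Z\times Z$ along
$1\times f^*$. So (i) and (ii) follow from (A).

By (ii) and Lemma~\ref{lemma:yoneda}, $j_f$ is a biequivalence. The map $k_f$
corresponds to a 2-functor $I\to\bK(b,M_f)$ with endpoints $i_f$ and $j_ff$.
Thus $i_f\simeq j_ff$, which gives (iii).
\endproof

We come to the main construction.

\begin{proposition}\label{prop:factor}
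Every \Gray-functor $F:\bA\to\bB$ factorizes as a weak equivalence
$S:\bA\to\bN$ followed by a fibration $Q:\bN\to\bB$.
\end{proposition}

\proof
An object $n$ of $\bN$ consists of an object $a$ of $\bA$ and a biequivalence
$f:b\to Fa$ in $\bB$. We write $M$, $i$, $j$ for $M_f$, $i_f$, $j_f$, and use
primes for the data belonging to another object $n'$. Define $\bN(n,n')$ by the
pullback
\begin{equation}\label{eq:hom}
\vcenter{\xymatrix@C4pc{
\bN(n,n') \ar[r] \ar[d] & \bK(M,M') \ar[d]^{(i^*,j^*)} \\
\bB(b,b')\times\bA(a,a') \ar[r]_-{i'_*\times j'_*F} &
\bK(b,M')\times\bK(Fa,M'). }}
\end{equation}
So a cell of $\bN(n,n')$ is a triple $(\beta,\alpha,\mu)$ of cells of the same
dimension satisfying
\begin{equation}\label{eq:cells}
\mu i=i'\beta,\qquad \mu j=j'.F\alpha.
\end{equation}
Composition and identities are those of $\bB\times\bA\times\bK$. Composition
preserves the first equation because
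$\mu'\mu i=\mu'i'\beta=i''\beta'\beta$, and the second similarly. These
calculations use only associativity and the functoriality of $F$, so they are
valid as equations between 2-functors out of $\bN(n',n'')\ox\bN(n,n')$. The
\Gray-category axioms are then inherited. (In other words, $\bN$ is a full
subcategory of the strict comma \Gray-category of
$\bB\times\bA\to\bK\times\bK$ and the diagonal of $\bK$.) Let $Q:\bN\to\bB$ and
$R:\bN\to\bA$ be the projections.

\smallskip
\emph{Step 1: $Q$ and $R$ are locally fibrations.} The left side of
\eqref{eq:hom} is a fibration by Lemma~\ref{lemma:cylinder}(i). So are the two
projections out of $\bB(b,b')\times\bA(a,a')$, since all 2-categories are
fibrant.

\smallskip
\emph{Step 2: $R$ is locally a weak equivalence.} Let $T$ be the pullback
obtained from \eqref{eq:hom} on replacing $\bB(b,b')$ by $\bK(b,M')$, and $i'_*$
by the identity. Then $R$ acts on homs as a composite
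$$\bN(n,n')\longrightarrow T\longrightarrow\bA(a,a').$$
The first map is induced by $i'_*:\bB(b,b')\to\bK(b,M')$. This is a weak
equivalence by Lemmas~\ref{lemma:cylinder}(iii) and~\ref{lemma:yoneda}, so the
first map is a weak equivalence by (C). The second map is the pullback of
$j^*:\bK(M,M')\to\bK(Fa,M')$ along $j'_*F$, so it is a trivial fibration by
Lemma~\ref{lemma:cylinder}(ii).

\smallskip
\emph{Step 3: the weak equivalence $S$.} Let $Sa=(a,1_{Fa})$, whose mapping
cylinder is $I\cdot Fa$, and define $S$ on homs by
$S\alpha=(F\alpha,\alpha,I\cdot F\alpha)$. The equations \eqref{eq:cells} hold
by the \Gray-naturality of $d_0$ and $d_1$, and $S$ is a \Gray-functor because
each of its three components is one. We have $QS=F$ and $RS=1$. In particular
$R$ is surjective on objects, so it is a trivial fibration by Steps~1 and~2.
Hence $S$ is a weak equivalence by 2-out-of-3.

\smallskip
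\emph{Step 4: $\pi_*Q$ is an isofibration.} Given an object $n=(a,f:b\to Fa)$
and a biequivalence $u:b'\to b$, put $n'=(a,fu)$. The maps
$k_f(I\cdot u):I\cdot b'\to M_f$ and $j_f:Fa\to M_f$ satisfy
$k_f(I\cdot u)d_1=k_fd_1u=j_ffu$. They therefore induce a map
$m:M_{fu}\to M_f$, for which
$$m\,i_{fu}=k_f(I\cdot u)d_0=i_fu,\qquad m\,j_{fu}=j_f.$$
Thus $w=(u,1_a,m)$ is a 1-cell $n'\to n$ with $Qw=u$ and $Rw=1_a$. Since
$\pi_*R$ is fully faithful by Step~2, it reflects isomorphisms, and so $w$ is a
biequivalence. Together with Step~1, this shows that $Q$ is a fibration.
\endproof

\section{Proof of the model structure}
\label{sect:proof}

The category \graycat is complete and cocomplete. Section~\ref{sect:main} gives
the retract and 2-out-of-3 axioms and one of the factorizations, and one of the
lifting axioms holds by the definition of cofibration. Call a map a
\emph{trivial cofibration} if it is both a cofibration and a weak equivalence.
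The next result supplies the two remaining axioms.

\begin{proposition}\label{prop:axioms}
\begin{enumerate}[(i)]
\item Every \Gray-functor factorizes as a trivial cofibration followed by a
fibration.
\item Trivial cofibrations have the left lifting property with respect to
fibrations.
\end{enumerate}
\end{proposition}

\proof
(i) Write $F=QS$ as in Proposition~\ref{prop:factor}, and then write $S=PJ$ with
$J$ a cofibration and $P$ a trivial fibration. Then $J$ is a weak equivalence by
2-out-of-3, and $QP$ is a fibration.

(ii) Let $J:\bA\to\bB$ be a trivial cofibration and $P:\bE\to\bC$ a fibration,
and suppose that $PU=GJ$ for some $U:\bA\to\bE$ and $G:\bB\to\bC$. Factorize
$(J,U):\bA\to\bB\times_{\bC}\bE$ as a weak equivalence $S:\bA\to\bN$ followed by
a fibration $(Q_1,Q_2):\bN\to\bB\times_{\bC}\bE$. This gives a commutative diagram
$$\xymatrix{
\bA \ar[r]^S \ar[d]_J & \bN \ar[r]^{Q_2} \ar[d]^{Q_1} & \bE \ar[d]^P \\
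\bB \ar@{=}[r] & \bB \ar[r]_G & \bC }$$
with $Q_2S=U$. Now $Q_1$ is a fibration by Proposition~\ref{prop:pullback}, and
a weak equivalence by 2-out-of-3. Since $J$ is a cofibration, the left square
has a diagonal filler $L:\bB\to\bN$. Then $Q_2LJ=U$ and $PQ_2L=G$, as required.
\endproof

So \graycat is a model category. It is locally presentable, and we have a set of
generating cofibrations; it remains to find a set of generating trivial
cofibrations. Factorize the codiagonal $\one+\one\to\one$ as a cofibration
$(h_0,h_1):\one+\one\to\bH$ followed by a trivial fibration $W:\bH\to\one$.
Since $\one$ is cofibrant, $h_1$ is a trivial cofibration. Regard $h_0$ and
$h_1$ as objects of $\bH$, and let $t:h_0\to h_1$ be the unique isomorphism in
$\pi_*\bH$ sent by $\pi_*W$ to the identity.

\begin{proposition}\label{prop:generators}
A \Gray-functor is a fibration if and only if it has the right lifting property
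with respect to $h_1:\one\to\bH$ and the maps $\two_s$, for $s$ a generating
trivial cofibration of \Gray.
\end{proposition}

\proof
Lifting against the $\two_s$ amounts to being locally a fibration, and
fibrations lift against $h_1$ by Proposition~\ref{prop:axioms}. Suppose
conversely that $P:\bE\to\bC$ has the right lifting property with respect to
$h_1$. We show that $\pi_*P$ is an isofibration.

Let $e$ be an object of $\bE$ and $u:c\to Pe$ a biequivalence. Factorize
$Pe:\one\to\bC$ as a weak equivalence $S:\one\to\bN$ followed by a fibration
$Q:\bN\to\bC$, and lift $[u]$ to an isomorphism $[w]:n\to S(*)$ in $\pi_*\bN$.
The map $\bN\to\one$ is a trivial fibration, so there is a \Gray-functor
$G:\bH\to\bN$ with $Gh_0=n$ and $Gh_1=S(*)$. Each hom-set of $\pi_*\bN$ is a
singleton, so $\pi_*G$ sends $t$ to $[w]$. Thus $QG:\bH\to\bC$ sends $h_1$ to
$Pe$ and $t$ to $[u]$. By assumption there is an $L:\bH\to\bE$ with $Lh_1=e$ and
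$PL=QG$. The image of $t$ under $\pi_*L$ is an isomorphism with codomain $e$
lying over $[u]$.
\endproof

The model structure is therefore cofibrantly generated, and
Theorem~\ref{thm:main} is proved.

\section{Other bases of enrichment}
\label{sect:general}

The definitions of Section~\ref{sect:main} make sense for categories enriched in
any monoidal model category \V, with $\pi X$ the set of maps in $\ho\V$ from the
unit to $X$. Our proof never examined a 2-cell or a 3-cell, and it gives the
following result.

\begin{theorem}
Let \V be a combinatorial symmetric monoidal model category in which the unit is
cofibrant and every object is fibrant. Then these definitions make \VCat into a
combinatorial model category.
\end{theorem}

\proof
Read $1$ as the unit of \V, and $\one$ as the \V-category with one object and
hom $1$. In $\two_X$ the two endomorphism objects are $1$, and the hom from $1$
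to $0$ is initial. A 1-cell is a map from $1$ to a hom-object, and the triples in
\eqref{eq:cells} are generalized elements. Everything in
Section~\ref{sect:background} remains true, except that $1$ and $\one$ need not
be terminal, and so a map into $\one$ need not be a fibration.

This affects only the proof of Proposition~\ref{prop:generators}. There, take
the factorization of $Pe$ constructed in Proposition~\ref{prop:factor}, with its
trivial fibration $R:\bN\to\one$, and take $w$ as in Step~4, so that $Rw$ is the
identity. Choose $G$ with $Gh_0=n$, $Gh_1=S(*)$, and $RG=W$. Since $\pi_*R$ is
faithful, $\pi_*G$ again sends $t$ to $[w]$, and the argument ends as before.
\endproof

Model structures with these weak equivalences and cofibrations are constructed,
for wide classes of \V, in \cite{BM} and \cite{Muro}. The argument above also
identifies the fibrations: it shows that whenever \V is as in the theorem, \VCat
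has what Strong \cite{Strong} calls the naive fibration property.

\end{document}
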